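\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}
\title{Green's Mapping, Denjoy Domains and Binder's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By Fatou's theorem, a bounded analytic function $\varphi$ on the unit disk has a limit along almost every radius. The approach to this limit can be very oscillatory. In 1955 W. Rudin \cite{Ru} gave an example with
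$$\int_0^1|\varphi'(r\zeta)|\,dr=\infty\quad\text{for almost every }\zeta\in\mathbb T .$$
In 1993 J. Bourgain \cite{Bo1,Bo2} proved that this cannot happen for every $\zeta$, and he obtained the same conclusion for positive harmonic functions. Our subject is the corresponding question for the second derivative: for which $\varphi$ is there a $\zeta\in\mathbb T$ with
\begin{equation}\label{RV}
\int_0^1|\varphi''(r\zeta)|\,dr<\infty\ ?
\end{equation}

\subsection{Conformal Maps and Covering Maps}
J. M. Anderson \cite{An} conjectured in 1971 that every conformal map of the disk has such a radius. Jones and M\"uller proved this in \cite{JM1}, and they extended the result to universal covering maps of planar domains in \cite{JM2}. For conformal maps they apply Bourgain's theorem repeatedly, each time reducing $|\varphi'|$ by a fixed factor at a bounded cost in variation.

Mozolyako and Havin \cite{MH} carried Bourgain's theorem over to smooth domains in $\bR^d$. Area integral versions of it were obtained by M\"uller and Riegler \cite{MR} and, recently, by Fromherz \cite{Fr}. In all these results the variation is measured along, or around, curves fixed in advance by the domain. In the problem below the curves are steered by the very function whose variation is to be bounded.

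\subsection{Green's Mapping}
Let $E\subset\bC$ be a non polar compact set such that $\Omega=\overline\bC\setminus E$ is connected. Let $g$ be the Green's function of $\Omega$ with pole at infinity. The set $E$ is \emph{regular} if $g$ tends to $0$ at every point of $\partial\Omega$. Uniformly perfect sets are regular. If $E\subset\bR$, then $\Omega$ is a \emph{Denjoy domain}.

Near infinity let $\theta$ be the harmonic conjugate of $g$ with $\theta-\arg z\to0$. The inverse of $e^{-(g+i\theta)}$ continues along each radius until its image, a gradient line of $g$, reaches a critical point of $g$ or the boundary of $\Omega$. This defines \emph{Green's mapping} $T$ on a radial slit domain $H$ in the unit disk, see \cite{AJ}. The image $\gamma_\psi$ of the radius through $e^{-i\pi\psi}$ is a \emph{Green's arc}. We call $\psi\in[0,2]$ a \emph{good direction} if the whole radius lies in $H$ and
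$$I(\psi):=\int_{1/2}^1|T''(re^{-i\pi\psi})|\,dr<\infty .$$
The lower limit only serves to avoid the pole of $T$ at the origin.

In 1999 I. Binder conjectured that every Green's mapping has a good direction. Binder, M\"uller and Yuditskii \cite{BMY} report that this is open even for uniformly perfect $E\subset\bR$. They prove it for the Julia set of $z^2-\lambda$ with $\lambda>2+\sqrt2$. More precisely, let $F_N$ be the set of $\psi\in[0,1]$ whose binary expansion never has $N+2$ consecutive equal digits. They show that $I$ is bounded on each $F_N$. The union of these sets has Hausdorff dimension $1$ and Lebesgue measure $0$. We know of no other progress on the conjecture.

\subsection{Main Result}
We prove the conjecture for all regular Denjoy domains, and we disprove it in general. Let $\|t\|$ denote the distance from $t$ to the nearest integer.

\begin{theor}[Main Theorem]\label{main}\
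\begin{enumerate}
\item For every regular compact set $E\subset\bR$, the good directions are dense in $[0,2]$.
\item Let $E$ be the Julia set of $z^2-\lambda$, where $\lambda>2$, and let $\xi>2$ be the positive fixed point. If $\psi$ is not a dyadic rational, then
\begin{equation}\label{julia}
I(\psi)\le C_\lambda\sum_{n\ge1}(2/\xi)^{n/2}\,\|2^n\psi\|^{-1/2}.
\end{equation}
Consequently $I\le C'_\lambda2^{N/2}$ on $F_N$, and every direction outside a set of Hausdorff dimension at most $\log2/\log\xi<1$ is good.
\item There is a regular compact set $E\subset\bC$, with connected complement, whose Green's mapping has no good direction.
\end{enumerate}
\end{theor}

Part 1 contains the uniformly perfect case left open in \cite{BMY}. Part 2 removes the restriction on $\lambda$ from the theorem of \cite{BMY}, and it replaces a null set of good directions by a set of full measure. We do not estimate the dimension of the good directions in Part 1, and we do not decide the conjecture for uniformly perfect sets off the line.

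\paragraph{Remark:} Part 3 does not depend on placing the pole at infinity. For $e\in E$, the function $\tilde T=1/(T-e)$ is Green's mapping of a domain in $\bC$ with pole at $0$. If $\tilde T$ satisfied \eqref{RV} on some radius, then $\tilde T$, $\tilde T'$ and $1/\tilde T$ would be bounded on its outer half. That direction would then be good for $T=e+1/\tilde T$.

\subsection{Structure of the paper}
A direction is good precisely when $1/h$ has finite variation on its Green's arc, where $h$ is the Cauchy transform of the equilibrium measure.

In Section 2 we prove a stopped version of Bourgain's theorem for measures on the line. The quantity we control is a weighted area integral, related to those in \cite{MH,MR,Fr}. Our proof uses an explicit barrier and the maximum principle.

Section 3 prepares the counterexample. We glue a harmonic function outside a curve to a subharmonic function inside it, and we corrugate the curve many times. Rapid oscillations of small amplitude that make every path long go back to Nash \cite{Na}. For holomorphic maps they were used by Jones \cite{Jo} and by Alarc\'on and Forstneri\v c \cite{AF}. In our setting the jump of the gradient across the curve is a second free function. We use it to keep $|h|$ bounded while the variation of $1/h$ grows on every gradient line.

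Section 4 contains the estimates along Green's arcs. For Denjoy domains we iterate the result of Section 2 with a geometric gain, following the strategy of \cite{JM1}, and keep mass on both sides of the landing point so that the arc can be located. We then treat Julia sets and finish the proof of the Main Theorem.

The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except in Subsection \ref{sjulia}.

\section{Preparation I}

\subsection{The Cauchy Transform}
Let $\mu$ be the equilibrium measure of $E$, and put
$$h(z)=2\partial g(z)=\int\frac{d\mu(t)}{z-t},\qquad F=1/h .$$
Since $(g+i\theta)'=h$, a Green's arc parametrized by $g$ solves $dz/dg=F(z)$, and $T'(\zeta)=-F(T(\zeta))/\zeta$. Write $\Var_\gamma F=\int_\gamma|F'||dz|$. Suppose that the radius of direction $\psi$ lies in $H$, and let $\gamma=\gamma_\psi\cap\{g\le\log2\}$. Then
\begin{equation}\label{equiv}
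I(\psi)<\infty\iff\Var_\gamma F<\infty,\qquad I(\psi)\le C\big(\sup_\gamma|F|+\Var_\gamma F\big).
\end{equation}

\subsection{Measures on the Line}
In the rest of this section, and in Subsections \ref{sred1} and \ref{sred2}, $\mu$ is any nonzero finite positive measure on $\bR$ with compact support and no atoms, and $h$ is its Cauchy transform. We are thus free to translate, to dilate, and to multiply $\mu$ by a constant.

We write $z=x+iy\in\bC_+$. Let $B(z,R)$ denote balls in the hyperbolic metric $|dz|/y$, and let $d\sigma=dx\,dy/y^2$. Put
$$f=ih,\qquad u=\re f=\int\frac{y\,d\mu(t)}{|z-t|^2}>0,\qquad \rho=\frac{y|f'|}{u}.$$
Then $\rho\le1$, and $\rho\,|dz|/y$ is the pull-back under $f$ of the hyperbolic metric of the right half plane. Hence $\log u$ and $\log|h|$ are $1$-Lipschitz in the hyperbolic metric. In particular
\begin{equation}\label{mono}
y\mapsto y|h(x+iy)|\quad\text{is nondecreasing.}
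\end{equation}
Since $|f'|$ is subharmonic, we also have
\begin{equation}\label{submean}
\rho(z)\le C\int_{B(z,1/4)}\rho\,d\sigma .
\end{equation}

\paragraph{Defining $V(x;a,b)$.} For $x\in\bR$ and $0\le a<b$ let
$$V(x;a,b)=\int_{a<|w-x|<b}\Big(\frac{\im w}{|w-x|}\Big)^{3/2}\rho(w)\,d\sigma(w).$$
Polar coordinates give the first of the following estimates. The second follows from the first and \eqref{submean}.
\begin{equation}\label{Vprop}
V(x;a,b)\le C\log\frac ba,\qquad \int_a^b\rho(x+is)\frac{ds}s\le CV(x;a,b)+C .
\end{equation}

\begin{lemma}\label{flat}
There is an absolute constant $\tau>0$ such that, if $V(x;s/4,s)\le\tau$, then both $\mu[x-s,x]$ and $\mu[x,x+s]$ are at least $s\,u(x+is)/4$.
\end{lemma}
\begin{proof}
Normalize $x=0$, $s=1$, $u(i)=1$, and suppose that $\mu_n$ are counterexamples with $V\to0$. A subsequence of the corresponding $u_n$ converges locally uniformly. The gradient of the limit vanishes on an open set, so the limit is $1$. By uniqueness in the Herglotz representation, $\mu_n\to dt/\pi$ vaguely. Both masses therefore tend to $1/\pi>1/4$, a contradiction.
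\end{proof}

\subsection{A Maximum Principle}
With $r=|z+i|$ define
$$\mathsf k(z)=r^{-3/2}+y^{1/2}r^{-2}-6y^{3/2}r^{-3},\qquad \mathsf e(z)=y^{1/2}r^{-2}.$$

\begin{lemma}\label{barrier}
There is an absolute constant $R$ such that
$$y^2\Delta\mathsf k\le-\tfrac18\mathsf e+54\cdot\mathbf 1_{B(i,R)},\qquad |\mathsf k-r^{-3/2}|+y|\nabla\mathsf k|+y^2|\nabla^2\mathsf k|+y|\nabla\mathsf e|\le C\mathsf e .$$
\end{lemma}
\begin{proof}
Put $s=y/r<1$, so that $\mathsf e=r^{-3/2}s^{1/2}\le1$. The second estimate follows by differentiating term by term. For the first we use
$$y^2\Delta(y^qr^{-p})=y^qr^{-p}\big[q(q-1)+p(p-2q)s^2-2pq\,s/r\big],$$
which gives
$$y^2\Delta\mathsf k=\mathsf e\Big[-\frac14+\frac94s^{3/2}+2s^2-\frac92s-\frac{2s}r+\frac{54s^2}r\Big]\le\mathsf e\Big[-\frac14+\frac{54s^2}r\Big].$$
The set where $54s^2/r\ge1/8$ is a compact subset of $\bC_+$.
\end{proof}

\paragraph{Defining $S$, $A$ and $D$.} For $w\in\bC_+$ let $\mathsf k_w(z)=\mathsf k((z-\re w)/\im w)$, and define $\mathsf e_w$ in the same way. Fix $y_0>0$. With all integrals taken over $\im w\le y_0$, put
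$$S(z)=\int\Big(\frac{\im w}{|z-\bar w|}\Big)^{3/2}\rho\,d\sigma(w),\quad A(z)=\int\mathsf k_w(z)\rho\,d\sigma(w),\quad D(z)=\int\mathsf e_w(z)\rho\,d\sigma(w).$$
Integrating first in $\re w$, we see that $S$ is finite, that $S\le C$ on the line $y=y_0$, and that $D\le\pi y^{1/2}\int_0^\infty t^{-1/2}(y+t)^{-1}dt=\pi^2$. By Lemma \ref{barrier}, $A$ is of class $C^2$ and
\begin{equation}\label{Aprop}
|A-S|\le C,\qquad y|\nabla A|+y|\nabla D|\le CD,\qquad y^2\Delta A(z)\le-\tfrac18D(z)+C\sup_{B(z,R)}\rho .
\end{equation}

\paragraph{Defining $v$ and $\Phi$.} For $M>0$ consider the harmonic function
$$v=\re\Big(f+\frac{f^3}{M^2}\Big)=u\Big(1+\frac{u^2-3(\im f)^2}{M^2}\Big).$$
Since $|1+3f^2/M^2|\ge\re(1+3f^2/M^2)\ge v/u$, we have
\begin{equation}\label{rhov}
\rho\le y|\nabla v|/v\quad\text{wherever }v>0 .
\end{equation}
Let $\Pi$ be a positive linear combination of functions $(y/|z-t|^2)^{3/4}$, $t\in\bR$. Then $y|\nabla\Pi|\le\Pi$ and $y^2\Delta\Pi=-\frac3{16}\Pi$. Put $\Phi=e^{\eps A}(1+\Pi)$.

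\begin{lemma}\label{maxp}
There is an absolute constant $\eps>0$ with the following property. If $v(z)>0$, then the maximum of $v/\Phi$ over $B(z,R+1)$ is not attained at $z$.
\end{lemma}
\begin{proof}
Suppose that it is, and let $\eps\le1$. Put $\beta=\Pi/(1+\Pi)$ and $\delta=\eps D(z)+\beta(z)$, so that $0<\delta\le C$. On $B(z,R+1)$ the functions $D$ and $\beta$ are comparable to their values at $z$. Thus $y|\nabla\log\Phi|\le C\delta$ there, and
$$v\le v(z)\Phi/\Phi(z)\le(1+C\delta)v(z).$$
Harnack's inequality for $(1+C\delta)v(z)-v$ gives $|v-v(z)|+y|\nabla v|\le C\delta v(z)$ on $B(z,R)$. It follows that $\rho\le C\delta$ on $B(z,R)$. Indeed, for small $\delta$ this is \eqref{rhov}, and otherwise it follows from $\rho\le1$.

By \eqref{Aprop} we now have, at the point $z$,
\begin{align*}
\frac{y^2\Delta\Phi}\Phi&=\eps y^2\Delta A+\eps^2y^2|\nabla A|^2+2\eps y^2\frac{\nabla A\cdot\nabla\Pi}{1+\Pi}-\frac3{16}\beta\\
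&\le-\frac\eps8D-\frac3{16}\beta+C\eps\delta\le\Big(C\eps-\frac18\Big)\delta .
\end{align*}
This is negative for small $\eps$. But $v(z)\Phi-\Phi(z)v$ has a local minimum at $z$ and $v$ is harmonic, so $\Delta\Phi(z)\ge0$.
\end{proof}

\begin{prop}\label{steer}
Let $\Lambda$ be larger than a suitable absolute constant. Let $x_-<x_0<x_+$ satisfy $1/\Lambda\le|x_0-x_\pm|\le1$, and put $\mathcal R=[x_-,x_+]\times(0,1]$. Assume that
$$y|h|\le\Lambda\ \text{ on }\mathcal R,\qquad u(x_0+i\Lambda^{-8})\ge1/28 .$$
Then one of the following holds.
\begin{enumerate}
\item[(i)] There is $x\in[x_-,x_+]$ with $V(x;0,1)\le C\log\Lambda$.
\item[(ii)] There is $z_*\in\mathcal R$ with $\Lambda^{10}\le u(z_*)\le|h(z_*)|\le C\Lambda^{10}$, such that $V(x;a,1)\le C\log\Lambda$ whenever $x\in\bR$ and $|z_*-x|\le a<1$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $M=\Lambda^{10}$, $y_0=\Lambda^{-8}$, $z_0=x_0+iy_0$ and
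$$\Pi(z)=\Lambda M^{1/4}\sum_\pm\Big(\frac y{|z-x_\pm|^2}\Big)^{3/4}.$$
We have $|f(z_0)|\le\Lambda^9\le M/2$, so $v(z_0)\ge u(z_0)/4$. Also $\Pi(z_0)\le2/\Lambda$ and $A(z_0)\le C$. Hence $v/\Phi\ge c$ at $z_0$.

Given $z_j$, let $z_{j+1}$ be a point where $v/\Phi$ attains its maximum over the closure of $B(z_j,R+2)$. We stop at the first index with $u(z_j)\ge M$. At all points of this sequence $v/\Phi\ge c$. By Harnack's inequality also $u\le CM$, and hence $v\le Cu$.

The sequence stays in $\mathcal R$. Otherwise some $z_j=x_j+iy_j\in\mathcal R$ is within hyperbolic distance $R+2$ of a side or of the top of $\mathcal R$. Then $\min_\pm|z_j-x_\pm|\le Cy_j$, so that
$$\Phi(z_j)\ge c\Lambda M^{1/4}y_j^{-3/4},\qquad v(z_j)\le C\min(M,\Lambda/y_j)\le CM^{1/4}(\Lambda/y_j)^{3/4}.$$
This gives $v/\Phi\le C\Lambda^{-1/4}$ at $z_j$, which is impossible for large $\Lambda$.

From $e^{\eps A}\le\Phi\le Cv\le CM$ we obtain $S(z_j)\le C\log\Lambda$. If $|z_j-x|\le a<|w-x|$, then $|z_j-\bar w|\le2|w-x|$. Using \eqref{Vprop} for the region $|w-x|\ge y_0$, we conclude that
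\begin{equation}\label{VS}
V(x;a,1)\le CS(z_j)+C\log(1/y_0)\le C\log\Lambda\qquad\text{if }|z_j-x|\le a<1 .
\end{equation}

Suppose that the sequence stops, and let $z_*$ be its last point. There $M\le u\le CM$, and $v>0$ gives $3(\im f)^2<M^2+u^2$. So (ii) holds.

Suppose that it does not stop. The values of $v/\Phi$ along it are nondecreasing. At an accumulation point $z\in\bC_+$, the function $v/\Phi$ would therefore attain a positive maximum over $B(z,R+1)$, contrary to Lemma \ref{maxp}. So the sequence accumulates at some $x\in[x_-,x_+]$, and \eqref{VS} gives (i).
\end{proof}

\section{Preparation II}

\subsection{Layers}
A \emph{layer} is a triple $(\Sigma,g_+,g_-)$ with the following properties.
\begin{enumerate}
\item $\Sigma\subset\{|z|<3/2\}$ is a real analytic Jordan curve, with exterior $U_+$, interior $U_-$ and outer normal $\mathbf n$.
\item $g_+$ is harmonic near $\overline{U_+}$, $g_+=\log|z|+o(1)$ at infinity, and $g_+>-1$ on $\Sigma$.
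\item $g_-$ is smooth near $\overline{U_-}$ and real analytic near $\Sigma$, and $\Delta g_->0$ on $\overline{U_-}$.
\item On $\Sigma$ we have $g_+=g_-$, $\partial_{\mathbf n}(g_+-g_-)>0$ and $\partial_{\mathbf n}g_+>0$.
\end{enumerate}
The function equal to $g_\pm$ on $\overline{U_\pm}$ is subharmonic in $\bC$. It is therefore the logarithmic potential of a probability measure $\mu_\Sigma$ on $\overline{U_-}$. In this section we write
$$h=2\partial g_+,\qquad k=2\partial(g_+-g_-),\qquad\phi=\arg(h/k).$$
On $\Sigma$ the vector $\bar k$ is a positive multiple of $\mathbf n$. So $|\phi|<\pi/2$ is the angle between $\nabla g_+$ and $\mathbf n$.

The winding number of $h$ along $\Sigma$ is $-1$, as it is along large circles. Hence $h$ has no zero in $\overline{U_+}$. Moreover $\re(zh)>0$ for $|z|>3/2$. Consequently the gradient lines of $g_+$ join the points of $\Sigma$ bijectively to those of the circle $|z|=3$, and they cross both curves transversally. For $p\in\Sigma$ let $\cV(p)$ be the variation of $1/h$ along the gradient line from $p$ to that circle.

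\subsection{Corrugating a Layer}
\begin{lemma}\label{step}
Let $\cZ$ be a compact subset of $\{(h,k)\in\bC^2:\re(h\bar k)>0\}$, let $C_*\ge1$, and let $\eps>0$ be small enough in terms of $\cZ$ and $C_*$. Consider a layer with $(h,k)\in\cZ$ on $\Sigma$, and continuous functions $\alpha,\beta:\Sigma\to\bC$ bounded by $C_*\eps$.

Then there is a layer $(\Sigma^*,g_+^*,g_-^*)$ such that for each $p^*\in\Sigma^*$ there are $p\in\Sigma$ and $\omega\in\mathbb T$ with
\begin{align}
h^*(p^*)&=h+\alpha\omega+O(\eps^2),\qquad k^*(p^*)=k+\alpha\omega+\beta\bar\omega+O(\eps^2),\label{s1}\\
\cV^*(p^*)&\ge\cV+\frac{c\,|\alpha|}{|h|^2\cos\phi}-O(\eps^2).\label{s2}
\end{align}
The right hand sides are evaluated at $p$. The constant $c$ is absolute, and the constants in $O(\cdot)$ depend only on $\cZ$ and $C_*$.
\end{lemma}
\begin{proof}
Let $\zeta$ map $U_+$ conformally onto the exterior of the unit disk, fixing infinity. It extends conformally across $\Sigma$. Choose Laurent polynomials $\ell_\pm$ such that
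$$\tilde\alpha=-\ell_+(\zeta)\zeta'/\zeta,\qquad\tilde\beta=\ell_-(\zeta)\zeta'/\zeta$$
are within $\eps^2$ of $\alpha$ and $\beta$ on $\Sigma$. Fix a smooth cutoff $\chi$ that equals $1$ near $\Sigma$ and is supported in a thin neighborhood of $\Sigma$. For a large integer $n$ put
$$g_+^*=g_++\frac1n\re\big(\ell_+(\zeta)\zeta^{-n}\big),\qquad g_-^*=g_--\frac\chi n\re\big(\ell_-(\zeta)\zeta^n\big).$$
Below, $o(1)$ refers to $n\to\infty$ with all other data fixed. We take $n$ so large that these terms are at most $\eps^2$.

\paragraph{The new curve.} Let $t=n\log|\zeta|$. For a point of the band $|t|\le1$, let $p\in\Sigma$ be the point with the same argument of $\zeta$. Evaluating $h,k,\tilde\alpha,\tilde\beta,\zeta'$ at $p$, we have uniformly in the band
\begin{gather}
h^*=h+\tilde\alpha\zeta^{-n}+o(1),\qquad k^*=k+\tilde\alpha\zeta^{-n}+\tilde\beta\zeta^n+o(1),\label{band1}\\
|(h^*)'|=n|\zeta'|\big(|\tilde\alpha|e^{-t}+o(1)\big),\qquad n|\zeta'|(g_+^*-g_-^*)=|k|t+O(\eps).\label{band2}
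\end{gather}
Since $k^*=k+O(\eps)$, the function $g_+^*-g_-^*$ has positive derivative in $t$. Its zero set in the band is therefore a real analytic Jordan curve $\Sigma^*$, on which $t=O(\eps)$. At $p^*\in\Sigma^*$ put $\omega=(\zeta/|\zeta|)^{-n}$. Then $\zeta^{-n}=\omega+O(\eps)$ and $\zeta^n=\bar\omega+O(\eps)$, and \eqref{s1} follows from \eqref{band1}.

The new triple is a layer. Conditions 1 and 2 hold for large $n$. Condition 4 follows from the construction, \eqref{s1} and the compactness of $\cZ$. For condition 3, note that $\Delta g_-^*=\Delta g_-$ where $\chi$ is locally constant. On the remaining part of $\overline{U_-^*}$ the modulus $|\zeta|$ is at most a constant less than $1$, so that $\Delta g_-^*=\Delta g_-+o(1)$.

\paragraph{The variation.} Follow the gradient line of $g_+^*$ upward from $p^*$. In the band it makes an angle $|\phi(p)|+O(\eps)$ with the normals to the level curves of $|\zeta|$. Its part in $\{1/2\le t\le1\}$ thus has length at least $1/(4n|\zeta'|\cos\phi)$. By \eqref{band1} and \eqref{band2}, the integral of $|(h^*)'|/|h^*|^2$ over this part is at least $c|\alpha|/(|h|^2\cos\phi)-O(\eps^2)$.

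Next consider the collar $-1/n\le\log|\zeta|\le\delta$, with $\delta$ small. In it $h^*=h+O(\eps)$, so the line crosses the level curves of $|\zeta|$ at angles bounded away from zero. It leaves the collar at a point whose distance from $p$ tends to $0$ with $\delta$, uniformly in $p$ and in large $n$. Choose $\delta$ so small that the variation of $1/h$ along the gradient line of $g_+$, from that point to $|z|=3$, is at least $\cV(p)-\eps^2$.

For this $\delta$ we have $h^*\to h$ uniformly on $\{\log|\zeta|\ge\delta/2\}$. Trajectories depend continuously on the vector field. So for large $n$ the part of the new line beyond the collar contributes at least $\cV(p)-2\eps^2$. Adding the two contributions gives \eqref{s2}.
\end{proof}

\subsection{A Layer with Large Variation}
\begin{prop}\label{layer}
There are layers for which $\inf_\Sigma\cV$ is arbitrarily large.
\end{prop}
\begin{proof}
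Define two functions of $(h,k)$,
$$Q=2\log|h|+\log(1+1/|k|)-\phi,\qquad\Psi=\big|\log|k|\big|-\log\cos\phi .$$
We shall keep $Q$ almost constant, and show that any change of $\Psi$ must be paid for in variation.

Fix $M\ge2$. The set $\cZ=\{|\phi|<\pi/2,\ |Q|\le2,\ \Psi\le M+2\}$ is compact. On it $|h|^2(1+1/|k|)\le C$. With $q=h/k$ this gives
\begin{equation}\label{hq}
1+|q|\le C/|h|\quad\text{on }\cZ,
\end{equation}
where $C$ does not depend on $M$. We start from the unit circle, with $g_+=\log|z|$ and $g_-=(|z|^2-1)/4$. On this layer $h=\bar z$, $k=\bar z/2$, $Q=\log3$ and $\Psi=\log2$.

\paragraph{One step.} Consider a layer with $(h,k)\in\cZ$ on $\Sigma$. Put $\nu=1/(1+|k|)$, and define $a\ge0$ and $b\in\bC$ on $\Sigma$ by
$$a=\eps\min\{1,(M+1-\Psi)_+\},\qquad\overline{(\nu+i)b}=a\big[(2+i)-(\nu+i)q\big].$$
Then $|b|\le a(3+|q|)$. Apply Lemma \ref{step} with $\alpha=ah$ and $\beta=bk$. Let $[X]$ denote the increment of a quantity $X$ from $p$ to $p^*$. The constants in $O(\cdot)$ now depend only on $M$. By \eqref{s1},
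$$[\log h]=a\omega+O(\eps^2),\qquad[\log k]=aq\omega+b\bar\omega+O(\eps^2).$$
Since $dQ=\re\big((2+i)\,d\log h-(\nu+i)\,d\log k\big)$, our choice of $b$ cancels the first order term of $[Q]$ for every $\omega$. Thus
\begin{equation}\label{dQ}
[Q]=O(\eps^2).
\end{equation}
By \eqref{hq},
\begin{equation}\label{dPsi}
|[\Psi]|\le\frac{Ca(1+|q|)}{\cos\phi}+O(\eps^2)\le\frac{Ca}{|h|\cos\phi}+O(\eps^2).
\end{equation}
Combining this with \eqref{s2} and $|h|\le C$, we get, with $c$ independent of $M$,
\begin{equation}\label{dV}
[\cV]\ge c\big(a+|[\Psi]|\big)-O(\eps^2).
\end{equation}

\paragraph{Iteration.} We perform $m=\lceil M/\eps\rceil$ steps. The error terms add up to $O(\eps)$. By \eqref{dQ}, $Q$ stays within $O(\eps)$ of $\log3$. By \eqref{dPsi}, a step changes $\Psi$ by $O(\eps)$, and only by $O(\eps^2)$ when it starts from $\Psi\ge M+1$. Hence $\Psi\le M+1+O(\eps)$ throughout. For small $\eps$ all the layers therefore take their values in $\cZ$, and all the steps are legitimate.

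A point $p_m$ of the last curve has a chain of predecessors $p_{m-1},\dots,p_0$. If $\Psi\le M$ at all of them, then $a=\eps$ at each step, and $\sum a\ge M$. Otherwise $\sum|[\Psi]|\ge M-1$. In both cases \eqref{dV} gives $\cV(p_m)\ge c(M-1)-O(\eps)$. Since $M$ is arbitrary, the proposition follows.
\end{proof}

\begin{cor}\label{poly}
For every $M$ there is a polynomial $R=e^{2d}q$, where $q$ is monic of degree $d\ge2$ with all zeros in $\{|z|\le3/2\}$, which has the following property. Let $h_\nu$ be the Cauchy transform of any probability measure $\nu$ on $\{|z|\le2\}$, and put $\tilde h=R'\cdot(h_\nu\circ R)/d$. Then every trajectory of $\dot z=-1/\tilde h$ starting on $|z|=3$ has an initial arc in $\{|z|\le3,\ |R|>2\}$ on which the variation of $1/\tilde h$ exceeds $M$.
\end{cor}
\begin{proof}
Take a layer with $\cV>M$ on $\Sigma$. Every trajectory of $\dot z=-1/h$ from the circle $|z|=3$ has a compact initial arc in $U_+$ on which the variation of $1/h$ exceeds $M$. This property is stable, by compactness of the circle and continuous dependence. That is, there are a compact set $X\subset U_+$ and $\delta>0$ such that it holds, with arcs in $X\cap\{|z|\le3\}$, for every $\tilde h$ holomorphic near $X$ with $|\tilde h-h|<\delta$ on $X$.

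Choose monic polynomials $q$ of degree $d\to\infty$, with zeros in $\overline{U_-}$, whose normalized zero counting measures tend weakly to $\mu_\Sigma$. Uniformly on $X$ we have $d^{-1}\log|q|\to g_+>-1$ and $q'/(dq)\to h$. So $|R|\ge e^d$ on $X$ for large $d$. Finally,
$$\tilde h=\frac{q'}{dq}\cdot R\,h_\nu(R),\qquad|w\,h_\nu(w)-1|\le\frac2{|w|-2}\quad\text{for }|w|>2 .$$
Hence $\tilde h\to h$ on $X$, uniformly in $\nu$.
\end{proof}

\section{Integral Estimates}

\subsection{First Reduction}\label{sred1}
We return to a measure $\mu$ on the line. Let
$$\theta(z)=\int\arg(z-t)\,d\mu(t)\quad(z\in\bC_+),\qquad\theta(x)=\pi\mu[x,\infty)\quad(x\in\bR).$$
Since $\partial_x\theta=-u$, the function $\theta$ decreases strictly from $\pi\mu(\bR)$ to $0$ on each horizontal line in $\bC_+$. Suppose that $\mu$ has mass on both sides of $x$. Then
$$\Gamma_x=\{\zeta\in\bC_+:\theta(\zeta)=\theta(x)\}$$
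is a gradient line of the potential of $\mu$, and it has exactly one point at each height $y>0$. Along it $|d\zeta|=|h|\,dy/u$, and so
\begin{equation}\label{dF}
|F'||d\zeta|=\rho\,|F|\,dy/y .
\end{equation}

\paragraph{Defining balanced points.} Let $\Theta>0$ and $\Lambda\ge2$. We say that $x$ is \emph{$(\Theta,\Lambda)$-balanced on $[a,b]$} if $V(x;a,b)\le\Lambda$ and, for all positive $s\in[a,b]$,
$$\Theta/\Lambda\le|h(x+is)|\le\Lambda\Theta,\qquad\min\big(\mu[x-s,x],\mu[x,x+s]\big)\ge s\Theta/\Lambda .$$

\begin{theor}\label{red1}
Let $x$ be $(\Theta,\Lambda)$-balanced on $[a,b]$. If $s\in[a,b]$, $\zeta\in\Gamma_x$ and $\im\zeta<cs/\Lambda^2$, then $|\zeta-x|<2s$. Moreover, with an absolute constant $C_1$,
$$\int_{\Gamma_x\cap\{2a\le|\zeta-x|\le2b\}}|F'||d\zeta|\le\Lambda^{C_1}/\Theta .$$
\end{theor}
\begin{proof}
We first show that, for $0<y\le s$,
\begin{equation}\label{theta}
\theta(x+s+iy)-\theta(x)\le Cy|h(x+is)|-\tfrac\pi2\mu[x,x+s].
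\end{equation}
We may take $x=0$ and $s=1$. The left side is the $\mu$-integral of $\kappa(t)=\arg(1+iy-t)-\pi\mathbf 1_{\{t\ge0\}}$. We have $\kappa\le y$ everywhere, and $\kappa\le-\pi/2$ on $[0,1]$. For $|t|\ge2$ we have $\kappa(t)=-yt/(1+t^2)+O(y/t^2)$. Therefore
$$\kappa(t)+\tfrac\pi2\mathbf 1_{[0,1]}(t)\le y\,\frac{C-t}{1+t^2}\qquad(t\in\bR).$$
The integral of the right side is $y(Cu(i)+\re h(i))$, which proves \eqref{theta}.

If $y<cs/\Lambda^2$, then \eqref{theta} and its mirror image give
$$\theta(x+s+iy)<\theta(x)<\theta(x-s+iy).$$
This proves the first assertion.

Now let $\zeta\in\Gamma_x$ and $|\zeta-x|=2s$, with $s\in[a,b]$. Then $\im\zeta\ge cs/\Lambda^2$. So $\zeta$ is within hyperbolic distance $C\log\Lambda$ of $x+is$, and $|F(\zeta)|\le\Lambda^C/\Theta$. The ball $B(\zeta,1/4)$ lies in
$$\{w:a<|w-x|<4b,\ \im w\ge c\Lambda^{-2}|w-x|\}.$$
A given $w$ belongs to these balls only for a set of heights $\im\zeta$ of $dy/y$-measure at most $1/2$. By \eqref{submean} and \eqref{Vprop}, the integral of $\rho\,dy/y$ over our part of $\Gamma_x$ is at most $C\Lambda^3V(x;a,4b)\le\Lambda^C$. Now apply \eqref{dF}.
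\end{proof}

\subsection{Second Reduction}\label{sred2}
Let $J$ be a compact interval with $\mu(J)>0$, and let $r\ge|J|$ and $L\ge1$. We call $(J,r,L)$ \emph{admissible} if
$$r|h(x+ir)|\le L\mu(J)\quad\text{for all }x\in J .$$
Let $J^\circ$ be the set of those $x\in J$ that have at least $1/7$ of the mass of $J$ on either side. Given $N\ge1$, the \emph{weight} of the triple is $W=L^Nr/\mu(J)$.

\begin{theor}\label{red2}
There is an absolute constant $C_2$ such that for each $N\ge1$ there is $K=K(N)$ with the following property. Let $(J,r,L)$ be admissible, and put $\Theta=\mu(J)/r$ and $\Lambda=KL$. Then one of the following holds.
\begin{enumerate}
\item[(A)] Some $x\in J^\circ$ is $(\Theta,\Lambda^{C_2})$-balanced on $[0,r]$.
\item[(B)] There is an admissible triple $(J',r',L')$ with $J'\subset J^\circ$, $r'\le r/2$ and $W'\le W/2$, such that every $x\in(J')^\circ$ is $(\Theta,\Lambda^{C_2})$-balanced on $[r',r]$.
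\end{enumerate}
\end{theor}
\begin{proof}
Normalize $r=1$ and $\mu(J)=1$. Put $\eta=7^{-N-1}/2$, and let $K\ge1/\eta$ be large. The constants $C$ below depend on neither $N$ nor $K$. By \eqref{mono},
\begin{equation}\label{top}
y|h(x+iy)|\le L,\qquad 1/2\le u(x+i)\le|h(x+i)|\le L\qquad(x\in J,\ 0<y\le1).
\end{equation}
Divide $J$ into consecutive closed intervals $J_1,\dots,J_7$ of equal mass. Then $J_2,\dots,J_6$ lie in $J^\circ$.

\paragraph{Case 1: one of $J_2,\dots,J_6$ has length at most $\eta$.} Call it $J'$, and put $r'=\eta$ and $L'=7L$. This triple is admissible by \eqref{top}, and $W'=7^{N+1}\eta W=W/2$. Let $x\in(J')^\circ$ and $\eta\le s\le1$. Both $\mu[x-s,x]$ and $\mu[x,x+s]$ are at least $1/49$. Also $1/14\le u(x+is)\le|h(x+is)|\le\Lambda$ and $V(x;\eta,1)\le C\log\Lambda$. Thus (B) holds.

\paragraph{Case 2: all of $J_2,\dots,J_6$ are longer than $\eta$.} Let $[x_-,x_+]=J_3\cup J_4\cup J_5$ and $y_0=\Lambda^{-8}$. Some subinterval of $J_4$ of length at most $y_0$ has mass at least $y_0/14$. For $x_0$ in this subinterval, $u(x_0+iy_0)\ge1/28$. So Proposition \ref{steer} applies.

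Suppose first that its alternative (ii) holds, with $z_*=x_1+iy_1$. Let $y_2$ maximize $y^{-1/2}u(x_1+iy)$ on $[y_1,1]$, and put $u_2=u(x_1+iy_2)$. Then $u_2\ge u(z_*)\ge\Lambda^{10}$, and $y_2\le\Lambda^{-9}$ by \eqref{top}. Define
$$J'=[x_1-16y_2,\ x_1+16y_2],\qquad r'=32y_2 .$$
Since $16y_2\le\eta$, we have $J'\subset J^\circ$. The mass outside $J'$ contributes at most $\frac18u(x_1+16iy_2)\le u_2/2$ to $u_2$. Hence
$$\mu(J')\ge y_2u_2/2,\qquad\mu(J')/r'\ge\Lambda^{10}/64 .$$
Since $|h'|\le u/y$ and $u(x_1+iy)\le u_2(y/y_2)^{1/2}$ on $[y_1,y_2]$, we get
$$|h(x_1+iy_2)|\le|h(z_*)|+2u_2\le Cu_2 .$$
For $x\in J'$ the point $x+ir'$ is at bounded hyperbolic distance from $x_1+iy_2$. It follows that $(J',r',L')$ is admissible with an \emph{absolute} constant $L'$. Thus $W'\le64(L')^NK^{-10}\le W/2$ if $K$ is large enough. For every $x\in(J')^\circ$ we have $|z_*-x|\le r'$, and so
\begin{equation}\label{Vbd}
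V(x;a,1)\le C\log\Lambda
\end{equation}
with $a=r'$. If instead alternative (i) holds, we have a point $x\in J^\circ$ that satisfies \eqref{Vbd} with $a=0$.

It remains to check, in both situations, that $x$ is balanced on $[a,1]$. By \eqref{Vprop}, \eqref{top} and \eqref{Vbd}, the values $f(x+is)$, $a\le s\le1$, lie within distance $C\log\Lambda$ of $1$ in the hyperbolic metric of the right half plane. Therefore
$$\Lambda^{-C}\le u(x+is)\le|h(x+is)|\le\Lambda^C .$$
By \eqref{Vbd} and the pigeonhole principle there is an absolute constant $C_3$ such that every interval $[\Lambda^{-C_3}s,s]\subset[a,1]$ contains a number $s'$ with $V(x;s'/4,s')\le\tau$. For such $s$, Lemma \ref{flat} shows that $\mu[x-s,x]$ and $\mu[x,x+s]$ are at least $\Lambda^{-C}s$. The remaining values of $s$ occur only in alternative (ii), and they satisfy $r'\le s<\Lambda^{C_3}r'$. For them both masses are at least $\mu(J')/7\ge r'\ge\Lambda^{-C_3}s$.
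\end{proof}

\subsection{Julia Sets}\label{sjulia}
Let $P(z)=z^2-\lambda$ with $\lambda>2$, and let $E$ be its Julia set. Constants in this subsection depend on $\lambda$. With $\eta^2=\lambda-\xi=\xi^2-2\xi$ and $\eta>0$, we have $E\subset\{x\in\bR:\eta\le|x|\le\xi\}$.

Recall that $g\circ P=2g$ and that $P$ maps $\gamma_\psi$ to $\gamma_{2\psi}$. The critical points of $g$ are $0$ and its iterated preimages. Only the directions $1/2$ and $3/2$ lead to $0$, so every non dyadic radius lies in $H$. Put $t_0=g(0)$. The Jordan domain $U=\{g<2t_0\}$ contains no critical value of any iterate $P^{\circ n}$.

\begin{lemma}\label{expand}
Every branch $\varphi$ of the inverse of $P^{\circ n}$ on $U$ satisfies
$$|\varphi'|+|\varphi''|\le C(2\xi)^{-n/2}\quad\text{on }\{g\le3t_0/2\}.$$
\end{lemma}
\begin{proof}
We use the classical Chebyshev metric $|dx|/\sqrt{\xi^2-x^2}$. From the identity $\xi^2-P(x)^2=(\xi^2-x^2)(x^2-\eta^2)$ we obtain, for $\eta<|x|<\xi$,
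$$\frac{P'(x)^2(\xi^2-x^2)}{\xi^2-P(x)^2}=\frac{4x^2}{x^2-\eta^2}\ge\frac{4\xi^2}{\xi^2-\eta^2}=2\xi .$$
The second fixed point $1-\xi$ and all its iterated preimages satisfy $\eta<|x|<\xi$. The chain rule gives $|\varphi'(1-\xi)|\le C(2\xi)^{-n/2}$. Since $\varphi$ is univalent on $U$, Koebe's distortion theorem completes the proof.
\end{proof}

\begin{theor}\label{tjulia}
Estimate \eqref{julia} holds for every non dyadic $\psi$.
\end{theor}
\begin{proof}
Let $X=\{3t_0/4\le g\le3t_0/2\}$, and let $\gamma_{\psi,n}$ be the part of $\gamma_\psi$ that $P^{\circ n}$ maps into $X$. Then $\gamma_{\psi,n}=\varphi(\gamma_{\psi',0})$, where $\psi'=2^n\psi$ and $\varphi$ is an inverse branch. Since $F\circ\varphi=2^n\varphi'F$, Lemma \ref{expand} gives
$$\Var_{\gamma_{\psi,n}}F\le C(2/\xi)^{n/2}\int_{\gamma_{\psi',0}}(|F|+|F'|)\,|dz| .$$
The only zero of $h$ in $X$ is a simple zero at $0$. Hence $|F|\le C/|z|$ and $|F'|\le C/|z|^2$ on $X$. For the same reason $|z|^2\ge c(|g-t_0|+\delta)$ on $\gamma_{\psi',0}$, where $\delta=\|\psi'-\frac12\|$. As $|dz|=|F|\,dg$, the last integral is at most
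$$C\int_\bR(|t-t_0|+\delta)^{-3/2}dt\le C\delta^{-1/2}\le C\|2^{n+1}\psi\|^{-1/2}.$$
On the level curve $g=3t_0/2$, and between it and any fixed higher level, $F$ and $F'$ are bounded. We sum over $n\ge0$ and apply \eqref{equiv}.
\end{proof}

\subsection{Proof of the Main Theorem \ref{main}}

\paragraph{Part 1.} Let $\mu$ be the equilibrium measure of $E$, which has no atoms. Fix $N\ge\max(1,C_1C_2)$ and $K=K(N)$. Any compact interval $J$ of positive mass belongs to an admissible triple $(J,r_0,L_0)$. Apply Theorem \ref{red2} repeatedly, for as long as alternative (B) occurs. This gives triples with radii $r_j$ and weights $W_j\le2^{-j}W_0$. If (A) occurs at some stage $j$, let $x$ be the point it provides and put $r_{j+1}=0$. Otherwise let $x$ be the common point of the nested intervals.

In both cases $x$ is balanced on each $[r_{j+1},r_j]$, and these intervals cover $(0,r_0]$. By Theorem \ref{red1},
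$$\int_{\Gamma_x\cap\{|\zeta-x|\le2r_0\}}|F'||d\zeta|\le\sum_jK^NW_j\le2K^NW_0 .$$
The same theorem shows that $\zeta\in\Gamma_x$ tends to $x$ as $\im\zeta\to0$. Every neighborhood of $x$ has positive mass, so $x\in E$. Since $E$ is regular, $g$ decreases from $\infty$ to $0$ along $\Gamma_x$. There are no critical points of $g$ in $\bC_+$. Hence $\Gamma_x$ is the image of the whole radius of direction $\psi=\mu[x,\infty)$, and this direction is good by \eqref{equiv}.

The map $x\mapsto\mu[x,\infty)$ is continuous and monotone onto $[0,1]$, and $J$ was arbitrary. So the good directions are dense in $[0,1]$, and by symmetry in $[0,2]$.

\paragraph{Part 2.} Estimate \eqref{julia} is Theorem \ref{tjulia}. For $\psi\in F_N$ we have $\|2^n\psi\|\ge2^{-N-2}$ for all $n$, which gives the bound on $F_N$.

Fix $\kappa$ with $2/\xi<\kappa<1$. If the series in \eqref{julia} diverges, then $\|2^n\psi\|<\kappa^n$ for infinitely many $n$. For each $n$ this inequality confines $\psi$ to $2^{n+1}+1$ intervals of length $2(\kappa/2)^n$. The directions that are not good therefore form a set of Hausdorff dimension at most $\log2/\log(2/\kappa)$. Let $\kappa\to2/\xi$.

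\paragraph{Part 3.} We take the filled Julia set of a sequence of polynomials, a standard construction (cf.\ \cite{FS}). Put $P_0(z)=z$. Given $P_n$, let
$$M_n=\max_{|z|\le3}\big(|P_n'|+|P_n''|\big).$$
Let $R_{n+1}$, of degree $d_{n+1}$, be the polynomial of Corollary \ref{poly} for $M=(n+1)M_n$, and put $P_{n+1}=R_{n+1}\circ P_n$.

Each of these polynomials $R$, of degree $d$, satisfies
\begin{equation}\label{escape}
|R(z)|\ge(e^2|z|/4)^d\ge2|z|\quad(|z|\ge2),\qquad\Big|\frac{\log^+|R(z)|}d-\log^+|z|\Big|\le3\quad(z\in\bC).
\end{equation}
Hence the limits
$$g_n=\lim_{m\to\infty}\frac{\log^+|R_m\circ\dots\circ R_{n+1}|}{d_{n+1}\cdots d_m}$$
are uniform on $\bC$. Each $g_n$ is continuous and equals $\log|z|+O(1)$ at infinity. It vanishes on the compact set $E_n\subset\{|z|\le2\}$ of points with bounded orbit. Off $E_n$ it is positive and harmonic, and $g_n\ge\log|z|$ for $|z|\ge2$. By the maximum principle the complement of $E_n$ is connected. Thus $E_n$ is regular, and $g_n$ is its Green's function.

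Put $h_n=2\partial g_n$ and $E=E_0$. From $g_n=g_{n+1}\circ R_{n+1}/d_{n+1}$ we see that $h_n$ is one of the functions $\tilde h$ of Corollary \ref{poly} for $R_{n+1}$. From $g_0=g_n\circ P_n/\deg P_n$ we get
\begin{equation}\label{chain}
\frac1{h_n}\circ P_n=\frac{P_n'\,F}{\deg P_n},\qquad F=\frac1{h_0}.
\end{equation}

Suppose that $\psi$ is a good direction for $E$, and let $\gamma=\gamma_\psi\cap\{|z|\le3\}$. By \eqref{equiv}, $F$ has finite variation on $\gamma$. So $F$ is bounded on $\gamma$, and $\gamma$ has finite length because $|dz|=|F|\,dg$. By \eqref{chain} there is a constant $C_\gamma$, independent of $n$, such that
$$\Var_\gamma\Big(\frac1{h_n}\circ P_n\Big)\le C_\gamma M_n .$$
On the other hand, $P_n(\gamma_\psi)$ is a gradient line of $g_n$, free of critical points, on which $g_n$ decreases from $\infty$ to $0$. It crosses the circle $|z|=3$, and so it contains one of the arcs of Corollary \ref{poly}. That arc lies in $\{|z|\le3\}$, so by \eqref{escape} it is the image of a subarc of $\gamma$. The variation above therefore exceeds $(n+1)M_n$. For $n+1\ge C_\gamma$ this is a contradiction. Hence $E$ has no good direction. \qed

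\end{document}
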